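# The Logic of Wheeler Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler automata extend the Burrows–Wheeler transform from strings to regular languages, and the co-lexicographic width measures how far a regular language is from being Wheeler. Finding a logic that captures Wheeler languages is an open problem. We solve it for all widths at once. View a string as the set of its prefixes, with the predecessor function and the co-lexicographic order. We prove that a language is Wheeler if and only if it is defined by a universal first-order sentence with one variable. More generally, it has width at most $p$ if and only if it is defined by such a sentence after guessing a coloring with $p$ colors. This holds for both the nondeterministic and the deterministic width. We then characterize, by decidable equations in the syntactic monoid, the Boolean combinations of Wheeler languages and the regular languages definable in full first-order logic over the same signature. We also give a modal logic for Wheeler bisimilarity. As an application, we show that Wheeler NFAs are PAC learnable in polynomial time, while DFAs of width two are as hard to learn as DNF formulas.

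## 1 Introduction

The connection between automata and logic goes back to Büchi, who showed that the regular languages are those definable in monadic second-order logic [8]. Many subclasses have since received both a logical and an algebraic description. The star-free languages correspond to first-order logic and to aperiodic monoids [23, 25], and there are similar results for languages recognized through a sliding window [4, 7, 27]. In concurrency theory, the Hennessy–Milner theorem describes bisimilarity through modal logic [18].

In this paper, we prove theorems of this kind for *Wheeler automata* [16, 1]. The states of a Wheeler automaton are totally ordered, consistently with the co-lexicographic order of the strings that reach them. The order allows the automaton to be compressed and indexed like a text. Every automaton admits a *partial* order of this kind, and its width $p$ governs several costs [11]:

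- An NFA over $\sigma$ characters can be stored in $O(\log(p\sigma))$ bits per edge.
- Pattern matching takes $O(p^2\log\log(p\sigma))$ time per character.
- An NFA with $n$ states has an equivalent DFA with fewer than $2^p n$ states.

Minimizing $p$ over the NFAs, or over the DFAs, that recognize a language gives two hierarchies of regular languages. Their common first level is the class of *Wheeler languages*.

Wheeler languages have a Myhill–Nerode theorem and a characterization by forbidden cycles in the minimal DFA [1, 2]. They lie strictly between the strictly locally testable languages and the star-free languages [2, 5]. However, the class depends on the order of the alphabet, and it is closed under neither union nor complement, so the usual logics do not fit it. Cotumaccio [10], who introduced Wheeler bisimulations, lists three open problems: to characterize Wheeler languages by a logic, to characterize them through syntactic monoids, and to relate Wheeler bisimulations to logic.

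### 1.1 Our Contribution

We address all three problems. The idea is to let a formula compare two positions of a string by the co-lexicographic order of the prefixes that end there. In other words, the logic has access to the *prefix array* of the string. We show that it suffices to compare positions at bounded distance from each other.

Our main results can be stated informally as follows.

**Theorem 1.** *A language is Wheeler if and only if it is defined by a sentence*
$$\forall x\,\psi(x)\ \wedge\ \varphi(\max),$$
*where $\psi$ and $\varphi$ are quantifier-free formulas that use the characters, the predecessor function and the co-lexicographic order. A language has nondeterministic width at most $p$ if and only if it is defined by such a sentence after guessing a coloring of the positions with $p$ colors, where $\psi$ reads two consecutive colors and $\varphi$ reads the last one. The deterministic width is obtained by allowing at most one valid coloring of each string. Moreover:*

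- *It is decidable whether a regular language is a Boolean combination of Wheeler languages, and whether it is first-order definable over this signature. Both classes are characterized by equations.*
- *Two Wheeler NFAs are Wheeler bisimilar if and only if they satisfy the same formulas of Hennessy–Milner logic with one additional modality.*
- *Wheeler NFAs are PAC learnable in polynomial time.*

Büchi's proof guesses one color for each state. Theorem 11 shows that, once the prefix array is available, the least number of colors is exactly the co-lexicographic width. It follows that the width depends little on the order used to define it: reordering the alphabet changes either width by a factor of at most two, and so does reversal in the nondeterministic case (Corollary 14).

The closest earlier results are the following. Becker et al. [5] proved that strictly locally testable languages are Wheeler, and that the converse fails. Corollary 12 identifies what must be added to obtain equality. Castiglione et al. [9] characterized the Wheeler languages whose complement is Wheeler. The deterministic width was characterized through the minimal DFA in [11], and our equation (W) is a reformulation of the forbidden cycles of [2].

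Several of our tools also have precedents. The infimum and the supremum of the strings reaching a state are known to be eventually periodic (see [20]), and Lemma 7 is a local counterpart of this fact. Lemma 2 is folklore; in suffix sorting it divides periodic positions into two types (see [19]). Order patterns of consecutive shifts have been studied in symbolic dynamics [3]. Section 5 follows the classical method for locally testable languages [7, 26, 27].

The paper is organized as follows. Section 2 fixes notation. In Section 3 we prove a locality theorem for co-lexicographically ordered automata, and in Section 4 we derive the logical characterization. Section 5 contains the algebraic results, Section 6 treats Wheeler bisimulations, and Section 7 treats learning. Section 8 concludes. Two longer proofs appear in the appendix.

## 2 Preliminaries

### 2.1 Strings

Let $\Sigma$ be a totally ordered alphabet of size $\sigma$, and let $\epsilon$ be the empty string. The *co-lexicographic order* $\prec$ compares two strings from right to left, a proper suffix being smaller than the whole string. We use it on finite strings and on left-infinite strings. For every finite $w$ we have $\alpha\prec\beta$ if and only if $\alpha w\prec\beta w$. A subset of a totally ordered set is *convex* if it contains every element lying between two of its elements.

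A nonempty string is *primitive* if it is not a power of a shorter string. We use the Fine–Wilf theorem [15]: a string with periods $i$ and $j$ and length at least $i+j$ has period $\gcd(i,j)$.

For $\gamma\ne\epsilon$, let ${}^\infty\gamma=\cdots\gamma\gamma\gamma$. The *side* of a string $\mu\ne{}^\infty\gamma$ with respect to $\gamma$ is
$$\operatorname{sd}_\gamma(\mu)=\begin{cases}-&\text{if }\mu\prec{}^\infty\gamma,\\ +&\text{otherwise.}\end{cases}$$

**Lemma 2.** *Let $\mu\in\Sigma^*$ and $\gamma\neq\epsilon$. Then $\operatorname{sd}_\gamma(\mu\gamma)=\operatorname{sd}_\gamma(\mu)$, and $\mu\prec\mu\gamma$ if and only if $\operatorname{sd}_\gamma(\mu)=-$.*

*Proof.* The first claim follows from ${}^\infty\gamma\,\gamma={}^\infty\gamma$. For the second, the sequence $\mu,\mu\gamma,\mu\gamma^2,\dots$ is strictly monotone, because appending $\gamma$ preserves the order. For $N>|\mu|$, the string $\mu$ compares with $\mu\gamma^N$ as it does with ${}^\infty\gamma$. ∎

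### 2.2 Automata

An NFA is a tuple $\mathcal A=(Q,E,s,F)$, with edges $E\subseteq Q\times Q\times\Sigma$, initial state $s$ and final states $F$. We assume that every state is reachable and can reach a final state. Let $I_u$ be the set of strings that label a walk from $s$ to $u$. If $\mathcal A$ recognizes $\mathcal L$, then $\bigcup_u I_u$ is the set $\operatorname{Pref}(\mathcal L)$ of prefixes of strings in $\mathcal L$.

**Definition 3** (see [11, 10]). A partial order $\le$ on $Q$ is a *co-lex order* if the following hold.

- (Axiom 1) No state $u$ satisfies $u<s$.
- (Axiom 2) If $(u,v,a),(u',v',b)\in E$ and $v<v'$, then $a\preceq b$.
- (Axiom 3) If $(u,v,a),(u',v',a)\in E$ and $v<v'$, then $u\le u'$.

Its *width* is the least number of chains that partition $Q$. If $\le$ is total, then $(\mathcal A,\le)$ is a *Wheeler NFA*.

We write $\operatorname{width}^N(\mathcal L)$ for the least width of a co-lex order on an NFA recognizing $\mathcal L$, and $\operatorname{width}^D(\mathcal L)$ for the same minimum over DFAs. A language is *Wheeler* if $\operatorname{width}^N(\mathcal L)=1$. By convention, both widths of the empty language are 1. The axioms are preserved when edges or non-initial states are deleted.

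**Lemma 4** ([2, 11]). *Let $u<v$ in a co-lex order, and let $\alpha\in I_u$ and $\beta\in I_v$. If $\{\alpha,\beta\}\not\subseteq I_u\cap I_v$, then $\alpha\prec\beta$.*

*Proof.* We use induction on $|\alpha|$. Axiom 1 gives $\beta\ne\epsilon$, which settles the case $\alpha=\epsilon$. Otherwise, write $\alpha=\alpha'a$ and $\beta=\beta'b$, and let $(u',u,a)$ and $(v',v,b)$ be the last edges of the two walks. By Axiom 2 we may assume $a=b$, so $u'\le v'$ by Axiom 3. The hypothesis implies $\{\alpha',\beta'\}\not\subseteq I_{u'}\cap I_{v'}$. In particular $u'\neq v'$, and induction gives $\alpha'\prec\beta'$. ∎

## 3 Ordered Windows

**Definition 5.** The *prefix structure* of $\alpha\in\Sigma^*$ has domain $\{0,\dots,|\alpha|\}$. Position $x$ stands for the prefix $\alpha_x$ of length $x$. The structure has:

- predicates $P_a(x)$, true if $\alpha_x$ ends with $a$;
- the predecessor function $x\mapsto x-1$, with $0-1=0$;
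- the order $x\prec y$, true if $\alpha_x\prec\alpha_y$;
- the constant $\max=|\alpha|$.

For $k\ge1$, we write $\alpha\approx_k\beta$ if the two prefix structures agree on $P_a(\max-i)$ for all $a$ and $0\le i<k$, and on $\max-i\prec\max-j$ for all $0\le i,j\le k$.

An $\approx_k$-class is thus an *ordered window*. It records the last $k$ characters and the relative order of the last $k+1$ prefixes. The left-to-right order of the positions is not part of the signature.

**Lemma 6.** *Let $k\geq 1$.*

1. *Every string shorter than $k$ forms an $\approx_k$-class by itself. If $|w|=k$, then $\mu w\approx_k\nu w$ if and only if $\operatorname{sd}_\gamma(\mu)=\operatorname{sd}_\gamma(\nu)$ for every nonempty prefix $\gamma$ of $w$. The classes are convex, and there are at most $(2k+1)\sigma^k$ of them.*
2. *If $\alpha\approx_k\beta$ and $a\in\Sigma$, then $\alpha a\approx_k\beta a$.*
3. *If $\mu t\approx_k\nu t$, both $\mu$ and $\nu$ end with $\gamma\neq\epsilon$, and $|\gamma t|\le k$, then $\operatorname{sd}_\gamma(\mu)=\operatorname{sd}_\gamma(\nu)$.*
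4. *For every $\gamma\neq\epsilon$ and every side $d$, there is $\ell$ such that all strings $\mu$ that end with $\gamma^\ell$ and satisfy $\operatorname{sd}_\gamma(\mu)=d$ lie in one class.*
5. *The strings with a given suffix of length $3k$ meet at most two classes.*

*Proof.* Let $w_1,w_2$ be prefixes of a string $w$, with $|w_1|<|w_2|$. If $w_1$ is not a suffix of $w_2$, then the order of $\mu w_1$ and $\mu w_2$ does not depend on $\mu$. Otherwise $w_2=\gamma w_1$ for a nonempty prefix $\gamma$ of $w$, and Lemma 2 gives
$$\mu w_1\prec\mu w_2\iff\operatorname{sd}_\gamma(\mu)=-.\tag{1}$$

1. A string shorter than $k$ is determined by the character predicates. For longer strings, the description follows from (1), since every nonempty prefix $\gamma$ arises with $w_1=\epsilon$. The strings ending with $w$ form a convex set, which the points ${}^\infty\gamma\,w$ cut into at most $k+1$ classes.

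2. We may assume $|\alpha|,|\beta|\ge k$. Then $\alpha a$ and $\beta a$ have the same last $k+1$ characters. Two of their last $k+1$ positions are compared by their characters or, if these are equal, by their predecessors. The predecessors are among the last $k+1$ positions of $\alpha$ and $\beta$.

3. Compare the positions $\max-|\gamma t|$ and $\max-|t|$, and apply Lemma 2.

4. Suppose that side $d$ contains some finite string. Among the classes meeting this side, let $C$ be the closest to ${}^\infty\gamma$, and pick $\beta\in C$ on side $d$. Every string on side $d$ that shares a longer suffix with ${}^\infty\gamma$ than $\beta$ does lies between $\beta$ and ${}^\infty\gamma$. Hence it belongs to $C$.

5. Let $|w|=3k$. In each comparison (1) among the last $k+1$ positions of $\mu w$, we have $|\gamma|\le k$, and the prefix of $w$ of length $2k$ has period $|\gamma|$. By the Fine–Wilf theorem, all these strings $\gamma$ are powers of one string. They have the same ${}^\infty\gamma$, so one side determines all the comparisons. ∎

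By Lemma 6, the $\approx_k$-classes are the states of a complete deterministic transition graph $\mathcal B_k$, with initial state $\{\epsilon\}$. We call it the *ordered de Bruijn graph*, and we write $C\cdot a$ for the successor of $C$ under $a$. The classes are convex, so they inherit a total order, and
$$C\cdot a<D\cdot b\quad\Longrightarrow\quad a\prec b\ \text{ or }\ (a=b\text{ and }C<D).\tag{2}$$
The same holds for every partition of $\Sigma^*$ into finitely many convex classes that is compatible with appending characters.

The next lemma is the key step. It holds for arbitrary NFAs.

**Lemma 7.** *Let $u$ be a state of an NFA with at most $k$ states, and let $C$ be an $\approx_k$-class that meets $I_u$. For every $\beta\in C$ there are $\alpha',\alpha''\in I_u$ such that $\alpha'\preceq\beta\preceq\alpha''$.*

*Proof.* Suppose that every string in $I_u$ is smaller than $\beta$. Let $\alpha$ be a shortest string in $I_u\cap C$. Since $\alpha\ne\beta$, the two strings have length at least $k$ and share their last $k$ characters. A walk from $s$ to $u$ labeled $\alpha$ repeats a state within its last $k$ edges. Hence we can write
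$$\alpha=\mu\gamma t,\qquad\beta=\nu\gamma t,$$
where $\gamma\ne\epsilon$, $|\gamma t|\le k$, and $\mu\gamma^Nt\in I_u$ for all $N\ge0$. By Lemma 6(3), the strings $\mu\gamma$ and $\nu\gamma$ have the same side with respect to $\gamma$.

- If the side is $-$, then $\nu\gamma\prec\mu\gamma^N$ for large $N$. Thus $\beta\prec\mu\gamma^Nt\in I_u$, a contradiction.
- If the side is $+$, then $\mu\gamma\prec\mu$ by Lemma 2. Since $\mu t\in I_u$, we obtain $\alpha\prec\mu t\prec\beta$. By convexity $\mu t\in C$, contradicting the choice of $\alpha$.

This proves that $\alpha''$ exists. For $\alpha'$, reverse all inequalities and exchange the two sides. ∎

For $K\subseteq Q$, let $T_K(\alpha)=\{u\in K\mid\alpha\in I_u\}$.

**Theorem 8 (Locality).** *Let $K$ be a chain of a co-lex order on an NFA with at most $k$ states. If $\alpha\approx_k\beta$, and both $T_K(\alpha)$ and $T_K(\beta)$ are nonempty, then $T_K(\alpha)=T_K(\beta)$.*

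*Proof.* By symmetry, it suffices to exclude a state $u\in T_K(\alpha)\setminus T_K(\beta)$. Pick $v\in T_K(\beta)$, which is comparable with $u$. Since $\beta\notin I_u$, Lemma 4 applies to $\beta$ and any string of $I_u$. If $u<v$, all strings of $I_u$ are smaller than $\beta$. If $v<u$, all are larger. Both cases contradict Lemma 7. ∎

In other words, the ordered window determines the states reached within each chain. The automaton only has to remember which chain it is in.

## 4 Logic

**Definition 9.** A *$p$-sentence* has the form
$$\exists c\ \big(\forall x\,\psi(x)\ \wedge\ \varphi(\max)\big).$$
Here $c$ ranges over the colorings of the positions with colors $1,\dots,p$ such that $c(0)=1$. The formula $\psi(x)$ is a Boolean combination of atoms
$$P_a(x-i),\qquad x-i\prec x-j,\qquad c(x)=h,\qquad c(x-1)=h,$$
where $i,j,h$ are constants. The formula $\varphi$ is a Boolean combination of atoms of the first three kinds. The *radius* is the largest offset that occurs. The sentence is *deterministic* if every string has at most one coloring that satisfies $\forall x\,\psi(x)$. It is *order-free* if $\prec$ does not occur.

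For $p=1$ the coloring is trivial, and we obtain a universal first-order sentence with one variable. The order-free 1-sentences define the strictly locally testable languages.

**Example 10.** Let $\mathtt a\prec\mathtt b\prec\mathtt c\prec\mathtt d$, and let $\mathcal L=\mathtt{ab}^*\mathtt c+\mathtt{cb}^*\mathtt d$. An order-free 1-sentence can check that a string is $\mathtt{ac}$, is $\mathtt{cd}$, or belongs to $(\mathtt a+\mathtt c)\mathtt b^+(\mathtt c+\mathtt d)$. It cannot match the last character with the first. For this we add the condition
$$\forall x\ \Big(P_{\mathtt b}(x-1)\wedge\neg P_{\mathtt b}(x)\ \to\ \big(P_{\mathtt c}(x)\leftrightarrow x-2\prec x-1\big)\Big).$$
Indeed, the prefixes $\mathtt{ab}^i$ increase with $i$, while the prefixes $\mathtt{cb}^i$ decrease.

We can now prove the main theorem.

**Theorem 11.** *Let $\mathcal L\subseteq\Sigma^*$ and $p\ge1$.*

1. *$\mathcal L$ is regular with $\operatorname{width}^N(\mathcal L)\le p$ if and only if $\mathcal L$ is defined by a $p$-sentence.*
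2. *$\mathcal L$ is regular with $\operatorname{width}^D(\mathcal L)\le p$ if and only if $\mathcal L$ is defined by a deterministic $p$-sentence.*

*An automaton with $n$ states yields a sentence of radius at most $n+1$. A sentence of radius less than $k$ yields an automaton with at most $p(2k+1)\sigma^k$ states.*

*Proof.* We may assume $\mathcal L\ne\emptyset$.

($\Rightarrow$) Let $\mathcal A$ be an NFA for $\mathcal L$ with $n$ states. Let $Q_1,\dots,Q_p$ be a partition into chains of a co-lex order, with $s\in Q_1$ and with empty chains allowed. For an $\approx_n$-class $C$, let $T_i(C)=\bigcup_{\alpha\in C}T_{Q_i}(\alpha)$.

Let $\psi(x)$ state that either $x$ carries no character, or there are $C,i,a,j$ such that:

- $\alpha_{x-1}\in C$, $c(x-1)=i$, $P_a(x)$ and $c(x)=j$;
- some edge labeled $a$ leads from $T_i(C)$ to $Q_j$.

Let $\varphi(x)$ state that $\alpha_x\in C$ and $c(x)=i$ for some $C,i$ with $T_i(C)\cap F\ne\emptyset$. Membership in a class is a conjunction of literals, so both formulas have the required form.

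An accepting walk gives a satisfying coloring: color each position by the chain of the corresponding state.

Conversely, let $c$ be a satisfying coloring of $\alpha$. We prove by induction that $T_{Q_{c(x)}}(\alpha_x)\ne\emptyset$ for every $x$. This holds for $x=0$. Suppose that it holds for $x-1$, and let $C,i,a,j$ witness $\psi(x)$. Theorem 8 gives $T_{Q_i}(\alpha_{x-1})=T_i(C)$. Hence $\alpha_{x-1}$ reaches the source of an edge labeled $a$ that enters $Q_j$, which completes the induction. At the last position, Theorem 8 and $\varphi$ show in the same way that $\alpha$ reaches a final state.

If $\mathcal A$ is a DFA, then $|T_i(C)|\le1$ by Theorem 8. Thus $C$, $i$ and $a$ determine at most one $j$, and the sentence is deterministic.

($\Leftarrow$) Consider a $p$-sentence of radius less than $k$. The truth of $\psi(x)$ depends only on the $\approx_k$-class of $\alpha_x$ and on the colors $c(x-1)$ and $c(x)$. Since $\mathcal L\ne\emptyset$, the formula $\psi$ holds at position 0.

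Build an NFA whose states are the pairs $(C,i)$, where $C$ is an $\approx_k$-class and $i$ is a color. The initial state is $(\{\epsilon\},1)$. There is an edge labeled $a$ from $(C,i)$ to $(C\cdot a,j)$ if $\psi$ holds for the class $C\cdot a$ and the colors $i,j$. The state $(C,i)$ is final if $\varphi$ holds for $C$ and $i$.

Walks from the initial state correspond bijectively to colorings that satisfy $\forall x\,\psi(x)$. Hence the NFA recognizes $\mathcal L$. If the sentence is deterministic, then so is the reachable part of the NFA.

Set $(C,i)<(D,j)$ if $C<D$. Axiom 1 is immediate, and Axioms 2 and 3 follow from (2). The states of each color form a chain, so the width is at most $p$. Deleting the useless states completes the proof. ∎

**Corollary 12.** *The following are equivalent for $\mathcal L\subseteq\Sigma^*$.*

1. *$\mathcal L$ is Wheeler.*
2. *$\mathcal L$ is defined by a 1-sentence.*
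3. *For some $k$, $\mathcal L$ is recognized by an automaton obtained from $\mathcal B_k$ by deleting edges and choosing final states.*

*Proof.* Take $p=1$ in Theorem 11 and in its proof. Item 3 implies item 1 by (2). ∎

**Remark 13.** The 1-sentences can also be read as a fragment of first-order logic with the usual order $<$ on positions. Let $\lambda(x)$ be the character at position $x$, and let $\lambda(0)$ be smaller than every character. Then $x-i\prec x-j$ is equivalent to
$$\exists y\le x\ \Big(\lambda(y-i)\prec\lambda(y-j)\ \wedge\ \forall z\,\big(y<z\le x\to\lambda(z-i)=\lambda(z-j)\big)\Big).$$
For general $p$, the restriction to two consecutive colors is necessary. If colors can be read at arbitrary fixed offsets, then two colors suffice for every regular language [12].

By Lemma 6(5), the order adds at most one bit to a sufficiently long ordinary window. This has the following consequence.

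**Corollary 14.** *Let $\mathcal L$ be regular. Changing the order of $\Sigma$ increases $\operatorname{width}^N(\mathcal L)$ and $\operatorname{width}^D(\mathcal L)$ by a factor of at most two. Moreover, the reverse language satisfies $\operatorname{width}^N(\mathcal L^R)\le2\operatorname{width}^N(\mathcal L)$.*

*Proof.* Let $p$ be the relevant width, and take the automaton with states $(C,i)$ built in Theorem 11. By Lemma 6(5), the class $C$ is determined by the last $3k$ characters and one bit. Use this bit together with $i$ as a color. The accepting walks are then described by an order-free $2p$-sentence, which is deterministic if the automaton is. This sentence defines $\mathcal L$ under every order of $\Sigma$, so Theorem 11 gives the first claim.

For reversal, let this sentence have radius less than $K$. Let $\beta=\alpha^R$ have length $\ell$, and put $d(y)=c(\ell-y)$. The sentence imposes the following conditions:

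- a condition on $d(0)$ and the first $K$ characters of $\beta$;
- for each $y<\ell$, a condition on $d(y)$, $d(y+1)$ and the at most $K$ characters of $\beta$ after position $y$;
- the condition $d(\ell)=1$.

Color position $z\ge K$ of $\beta$ with $d(z-K)$. Check the first condition at position $K$, and the condition for $y$ at position $y+K+1$, whenever these positions exist. Whether the remaining conditions can be satisfied depends only on the last color and the last $K$ characters, so $\varphi$ can express it. This gives a $2p$-sentence for $\mathcal L^R$. ∎

The factor two cannot be improved. The language of Example 10 is Wheeler. It violates condition (W) below if we make $\mathtt b$ the largest character, and its reverse violates (W) under the original order.

## 5 Algebra

Let $\mathrm{FO}[\prec]$ denote full first-order logic on prefix structures. This logic defines some non-regular languages. For example, a string $\mathtt{ba}^i\mathtt{ca}^j$ satisfies $i=j$ exactly when $\max$ is the $\prec$-successor of the position before $\mathtt c$. In this section we determine its regular languages, as well as the Boolean closure of the Wheeler languages.

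Fix a regular language $\mathcal L$, with syntactic morphism $\eta:\Sigma^*\to M$, and let $m=|M|$. Write $\alpha\equiv_{\mathcal L}\beta$ if $\alpha w\in\mathcal L\Leftrightarrow\beta w\in\mathcal L$ for all $w$. A language and its complement have the same syntactic morphism, so $\eta$ alone cannot determine whether $\mathcal L$ is Wheeler. Our conditions therefore also use the accepting set $\eta(\mathcal L)$, which determines $\equiv_{\mathcal L}$.

For nonempty $\gamma,\delta$ and sides $d,d'$, write
$$(\gamma,d)\xrightarrow{X}(\delta,d')$$
if either ${}^\infty\gamma X\ne{}^\infty\delta$ and $\operatorname{sd}_\delta({}^\infty\gamma X)=d'$, or ${}^\infty\gamma X={}^\infty\delta$ and $d=d'$. For any $\mu\in\Sigma^*$ with $\operatorname{sd}_\gamma(\mu)=d$, this is equivalent to $\operatorname{sd}_\delta(\mu\gamma^NX)=d'$ for all large $N$.

In the following conditions, $\mu,\nu,X,Y,Z$ range over all strings, and $\gamma,\delta$ over nonempty strings. We put $d=\operatorname{sd}_\gamma(\mu)$, $e=\gamma^{m!}$ and $f=\delta^{m!}$, so $\eta(e)$ and $\eta(f)$ are idempotent.

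- **(W)** If $\operatorname{sd}_\gamma(\nu)=d$, $\mu eX\in\mathcal L$ and $\nu eY\in\mathcal L$, then $\mu eY\in\mathcal L$.
- **(B)** If $(\gamma,d)\xrightarrow{X}(\gamma,d)\xrightarrow{Y}(\gamma,d)$, then
$$\mu eXeXe\equiv_{\mathcal L}\mu eXe\qquad\text{and}\qquad\mu eXeYe\equiv_{\mathcal L}\mu eYeXe.$$
- **(F)** We have $\eta(e\gamma)=\eta(e)$, that is, $M$ is aperiodic. Moreover, if $(\gamma,d)\xrightarrow{X}(\delta,d')\xrightarrow{Y}(\gamma,d)\xrightarrow{Z}(\delta,d')$, then
$$\mu eXfYeZf\equiv_{\mathcal L}\mu eZfYeXf.$$

Without the restrictions on sides, (B) and (F) are the equations of the locally testable and the locally threshold testable languages [7, 4].

**Theorem 15.** *Let $\mathcal L$ be a regular language.*

1. *$\mathcal L$ is Wheeler if and only if it satisfies (W).*
2. *$\mathcal L$ is a Boolean combination of Wheeler languages if and only if it satisfies (B).*
3. *$\mathcal L$ is definable in $\mathrm{FO}[\prec]$ if and only if it satisfies (F).*

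*The properties in items 2 and 3 are decidable, given an automaton for $\mathcal L$.*

The main difficulty in item 3 is that a formula can compare positions that are far apart. The next lemma, proved in Appendix A.1, deals with these comparisons.

**Lemma 16.** *Every regular language definable in $\mathrm{FO}[\prec]$ satisfies (F).*

For the converse directions we use two classical theorems. A *congruence* on a finite directed graph is an equivalence between walks with the same endpoints that is compatible with concatenation. A *loop* is a closed walk.

- **Simon's theorem** ([7]; [14, Chapter VIII]). Suppose that $xx\sim x$ and $xy\sim yx$ for all loops $x,y$ at a common vertex. Then any two walks with the same endpoints and the same set of edges are congruent.
- **The Thérien–Weiss theorem** ([27]; [26, Chapter VI]). Suppose that $\sim$ has finite index, that for some $N$ all loops satisfy $x^N\sim x^{N+1}$, and that $xyz\sim zyx$ whenever $x,z$ lead from a vertex $C$ to a vertex $D$ and $y$ leads back. Then there is a threshold $\tau$ with the following property. Two walks with the same endpoints are congruent if each edge occurs equally often in both, or at least $\tau$ times in both.

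We identify a walk in $\mathcal B_k$ from a given class with its label. For walks $x,y$ from $C$ to $D$, let $x\sim_k y$ if $\alpha x\equiv_{\mathcal L}\alpha y$ for every $\alpha\in C$. This is a congruence of finite index.

We also need a pumping fact. If $|w|\ge m$, then two of the first $m+1$ prefixes of $w$ have the same image under $\eta$. Hence
$$w=rt,\quad\text{where }|r|\le m,\ \ r\text{ ends with some }\gamma\ne\epsilon,\ \text{ and }\eta(r\gamma)=\eta(r).\tag{3}$$

**Lemma 17.** *Let $k\ge m$, and let $x,y$ be loops at a class $C$ of $\mathcal B_k$. The first equation of (B) implies $xx\sim_k x$, and the second implies $xy\sim_k yx$.*

*Proof.* We may assume that $C$ has a nonempty loop. Then its strings share a suffix of length $k$, which we factor as $rt$ according to (3). Let $\alpha=\mu t\in C$, and let $d=\operatorname{sd}_\gamma(\mu)$.

Since $\alpha x\in C$, we have $tx=Xt$ for some $X$, and $\mu X$ ends with $r$. Lemma 6(3) gives $\operatorname{sd}_\gamma(\mu X)=d$. We claim that $(\gamma,d)\xrightarrow{X}(\gamma,d)$. If $\gamma X$ is a suffix of ${}^\infty\gamma$, then ${}^\infty\gamma X={}^\infty\gamma$ and the claim holds. Otherwise, all strings ending with $\gamma X$ have the same side, and these include $\mu X$ and ${}^\infty\gamma X$.

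Define $Y$ from $y$ in the same way. Then $\alpha xy=\mu XYt$, and each of $\mu$, $\mu X$ and $\mu XY$ ends with $r$. By (3),
$$\eta(\alpha xy)=\eta(\mu eXeYe\,t).$$
The corresponding identities hold for $\alpha yx$, $\alpha xx$ and $\alpha x$, so (B) applies. ∎

The analogous statement for (F) is proved in Appendix A.2.

**Lemma 18.** *Suppose that $\mathcal L$ satisfies (F), and let $h=m^2+3m$. If $x,z$ are walks from $C$ to $D$ in $\mathcal B_{2h}$, and $y$ is a walk from $D$ to $C$, then $xyz\sim_{2h}zyx$.*

*Proof of Theorem 15.* We may assume $\mathcal L\ne\emptyset$.

*Item 1.* Let a Wheeler NFA with $k$ states recognize $\mathcal L$, and assume the hypotheses of (W). For large $N$, the strings $\mu e^N$ and $\nu e^N$ belong to $\operatorname{Pref}(\mathcal L)$, and they are $\approx_k$-equivalent by Lemma 6(4). By Theorem 8 they reach the same states. Since $\eta(e^N)=\eta(e)$, condition (W) follows.

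Conversely, assume (W), and let $\alpha\approx_m\beta$ be distinct strings in $\operatorname{Pref}(\mathcal L)$. Apply (3) to their last $m$ characters, and write $\alpha=\mu t$ and $\beta=\nu t$. Then $\eta(\mu e)=\eta(\mu)$ and $\eta(\nu e)=\eta(\nu)$, and $\mu,\nu$ have the same side by Lemma 6(3). So (W) gives $\alpha\equiv_{\mathcal L}\beta$.

Keep the edge of $\mathcal B_m$ that leaves $C$ with label $a$ if $\beta a\in\operatorname{Pref}(\mathcal L)$ for some $\beta\in C$. Make $C$ final if it meets $\mathcal L$. By induction on the length, the resulting automaton can read exactly the strings in $\operatorname{Pref}(\mathcal L)$, and it accepts exactly $\mathcal L$. By Corollary 12, $\mathcal L$ is Wheeler.

*Item 2.* Let $\mathcal L$ be a Boolean combination of Wheeler languages. By Corollary 12, for some $k$, membership in $\mathcal L$ depends only on the set of classes visited in $\mathcal B_k$ and on the last class. Assume the hypothesis of (B). For large $N$, Lemma 6(4) shows that $Xe^N$ and $Ye^N$ are loops at the class of $\mu e^N$. Repeating or exchanging these loops changes neither the visited set nor the last class, whatever string follows. Hence (B) holds.

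Conversely, (B) implies the hypotheses of Simon's theorem for $\sim_m$, by Lemma 17. These hypotheses imply that membership in $\mathcal L$ depends only on the set of edges used in $\mathcal B_m$ and on the last class. Avoiding a given edge and ending in a given class are both expressed by 1-sentences. So $\mathcal L$ is a Boolean combination of Wheeler languages.

*Item 3.* One direction is Lemma 16. Conversely, (F) implies the hypotheses of the Thérien–Weiss theorem for $\sim_{2h}$, by aperiodicity and Lemma 18. These hypotheses imply that membership in $\mathcal L$ depends only on the last class and on the number of uses of each edge, counted up to a threshold. This is expressible in $\mathrm{FO}[\prec]$.

*Decidability.* We have shown that items 2 and 3 are equivalent to the hypotheses of the two graph theorems for $\sim_m$ and $\sim_{2h}$, respectively. These depend only on the sets $\eta(C)$ and on the triples $(C,\eta(x),D)$ with $x$ a walk from $C$ to $D$. There are finitely many of each, and they can be computed by a search in the product of the graph with $M$. ∎

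## 6 Wheeler Bisimulations

A *bisimulation* between two NFAs relates their initial states, respects final states, and matches equally labeled edges in both directions. A *Wheeler bisimulation* between two Wheeler NFAs is a bisimulation under which images and preimages of convex sets are convex [10].

Consider the modal formulas
$$\phi::=\mathit{final}\ \mid\ \neg\phi\ \mid\ \phi\wedge\phi\ \mid\ \langle a\rangle\phi\ \mid\ \langle\le\rangle\phi.$$
A state $u$ satisfies $\langle a\rangle\phi$ if an edge labeled $a$ leads from $u$ to a state satisfying $\phi$. It satisfies $\langle\le\rangle\phi$ if some $v\ge u$ satisfies $\phi$.

**Theorem 19.** *There is a Wheeler bisimulation between two Wheeler NFAs if and only if their initial states satisfy the same modal formulas.*

*Proof.* ($\Rightarrow$) By [10, Section 5 and Appendix A], the two automata map onto a common quotient Wheeler NFA by order-preserving surjections that are bisimulations. Such a map $g$ also matches steps along $\le$. Indeed, $u\le v$ implies $g(u)\le g(v)$, and if $g(u)<V$, then every preimage of $V$ is larger than $u$. By induction, $g$ preserves all formulas.

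($\Leftarrow$) Call two states, in either automaton, *equivalent* if they satisfy the same formulas. On finite systems, the Hennessy–Milner theorem [18] states that this equivalence is a bisimulation for every modality, including $\le$.

We first show that its classes are convex in each automaton. Suppose that $u<v<w$, where $w$ is the largest state equivalent to $u$, and $v$ is not equivalent to $u$. Matching $u\le v$ from $w$ gives a state $v'>w$ equivalent to $v$. Matching $v\le w$ from $v'$ gives a state $w'\ge v'$ equivalent to $w$. This contradicts the choice of $w$.

The initial states are equivalent and are the least states, so every class meets both automata. Since steps along $\le$ are matched, the classes appear in the same order in both. Therefore the equivalence, as a relation from one automaton to the other, preserves convex sets in both directions. ∎

## 7 Algorithms

In PAC learning, an algorithm receives labeled strings drawn from an unknown, arbitrary distribution. With high probability, it must return a hypothesis that has small error on that distribution. Under standard cryptographic assumptions, DFAs cannot be learned in polynomial time [21]. Locality makes the problem tractable for Wheeler NFAs. We use the greedy covering method of Haussler [17].

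**Theorem 20.** *Given $n$ and a set $S$ of at least two labeled strings that is consistent with some Wheeler NFA with $n$ states, we can compute a consistent Wheeler DFA with $O(\sigma n^2\log|S|)$ states. The time is polynomial in $n$, $\sigma$ and the total length of $S$. Consequently, Wheeler NFAs are PAC learnable in polynomial time, from a number of examples that does not depend on their lengths.*

*Proof.* The target language $\mathcal L$ has a Wheeler DFA with at most $k=2n$ states [1, 11]. For each state $u$, let $J_u$ be the smallest convex union of $\approx_k$-classes that contains $I_u$. Every string in $J_u$ either shares a class with a string of $I_u$ or lies between two such strings. By Theorem 8 and Lemma 4,
$$J_u\cap\operatorname{Pref}(\mathcal L)=I_u.$$

A *rule* is a pair $(J,a)$, where $J$ is a convex union of $\approx_k$-classes and $a$ is a character or an end marker $\dashv$. The rule *rejects* $\beta$ if the string $\beta{\dashv}$ has a prefix in $Ja$. Take the rule $(J_u,a)$ whenever no edge labeled $a$ leaves $u$, and the rule $(J_u,\dashv)$ whenever $u$ is not final. These are at most $k(\sigma+1)$ rules, and together they reject exactly the complement of $\mathcal L$.

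We may shrink each $J$ until its first and last classes contain prefixes of strings in $S$, and discard the rule if $J$ contains no such prefix. This does not change its effect on $S$. The algorithm lists the polynomially many rules of this form and removes those that reject a positive example. It then applies greedy set cover to the negative examples, which selects $O(k\sigma\log|S|)$ rules.

It remains to build the DFA. By Lemma 6(1), each selected set has the form $\{\alpha\in\Sigma^*\mid\theta\preceq\alpha\preceq\theta'\}$. Each endpoint is either a string of length at most $k$ or a string ${}^\infty\gamma\,w$ with $|\gamma|,|w|\le k$. (For the upper end of the strings ending with $w$, let $\gamma$ be the largest character.) Let $\Theta$ consist of the endpoints and of all strings obtained from them by deleting final characters. Each endpoint contributes $O(k)$ elements.

Group the strings of $\Sigma^*$ by how they compare with the elements of $\Theta$. This gives at most $2|\Theta|+1$ convex classes. The partition is compatible with appending characters, because $\alpha a$ and $\theta b$ are compared first through $a,b$ and then through $\alpha,\theta$. By (2), its transition graph satisfies the Wheeler axioms. Each selected $J$ is a union of these classes, so the rules can be applied by deleting edges and declaring states non-final; all other states are final.

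The graph can be built in polynomial time by a breadth-first search from $\epsilon$ that keeps one representative of each class. It has $O(\sigma n^2\log|S|)$ states.

There are $2^{O(\sigma N\log N)}$ DFAs with at most $N$ states. So the logarithm of the number of possible outputs is polynomial in $n$, $\sigma$ and $\log|S|$. Learnability follows from the Occam's razor theorem [6]. ∎

The next level of the hierarchy is already hard. The reduction repeats the input, as in Pitt and Warmuth [24].

**Theorem 21.** *If DFAs of width two over three characters are PAC learnable in polynomial time, with any efficiently evaluable hypotheses, then so are DNF formulas.*

*Proof.* By complementation, it suffices to learn a CNF formula with $t$ clauses and $v$ variables. Encode an assignment $b_1\cdots b_v$ by concatenating the blocks $\#\langle j\rangle\langle i\rangle b_i$ for $j=1,\dots,t$ and, within each $j$, for $i=1,\dots,v$. Here $\langle\cdot\rangle$ is a binary code of fixed length $O(\log(tv))$.

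Use two colors to record whether the current clause is already satisfied. At the end of each block, the window contains $j$, $i$ and $b_i$, so the color can be updated. When $i=v$, require that the clause is satisfied and reset the color. This is a deterministic 2-sentence of radius $O(\log(tv))$. By Theorem 11, it yields a DFA of width at most two and size polynomial in $tv$. This DFA accepts the encoding of an assignment exactly when the assignment satisfies the formula. ∎

DNF formulas are not learnable in polynomial time under an assumption on refuting random $K$-SAT instances [13]. Under that assumption, the Wheeler level is the only learnable level of either hierarchy.

## 8 Conclusions and Future Work

We have shown that the Wheeler languages are the strictly locally testable languages of the prefix array, and that the co-lexicographic width counts the colors needed in Büchi's theorem over the same structures. Both statements rest on Theorem 8: within a chain, the states reached by a string are determined by a bounded ordered window.

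Several questions remain. We have not determined the complexity of the decision problems in Theorem 15. The quantifier-alternation hierarchy of $\mathrm{FO}[\prec]$ is unexplored, as are its non-regular languages. It would also be useful to know whether the bound in Theorem 20 can be reduced to $O(n\log|S|)$ states over a fixed alphabet.

## A Omitted Proofs and Results from Section 5

### A.1 First-Order Logic and Long Repetitions

The prefixes that end in long repetitions with the same period and the same side are interleaved in the prefix array. We show that first-order logic cannot follow one repetition through this interleaving from its beginning to its end.

In each class of primitive strings under rotation, fix one representative and call it a *root*. Fix roots $\rho_1,\dots,\rho_g$ and strings $X_0,\dots,X_g$, and consider
$$W=X_0\,\rho_1^{n_1}X_1\,\rho_2^{n_2}X_2\cdots\rho_g^{n_g}X_g.$$
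*Piece* 0 is $X_0$, and piece $i\ge1$ is $\rho_i^{n_i}X_i$. For $1\le i<g$, piece $i$ is *degenerate* if $\rho_i=\rho_{i+1}$ and $X_i\in\rho_i^*$. The *side* of piece $i\ge1$ is the side, with respect to $\rho_i$, of the prefix that precedes it. For large exponents, this side does not depend on their values.

Let $W'$ be obtained by permuting pieces $1,\dots,g-1$ and replacing each $n_i$ with $n_i'$. The pieces keep their indices. The permutation is *admissible* if every piece $i<g$ is still followed by a piece with root $\rho_{i+1}$, and if, for large exponents, every piece $i\ge1$ keeps its side.

**Lemma 22.** *Suppose that no piece is degenerate, and fix an admissible permutation. For every $q$ there is $N$ with the following property. Suppose that in each of the tuples $(n_i)$ and $(n_i')$ the entries are at least $N$ and differ pairwise by at least $N$, and that $n_i<n_j$ if and only if $n_i'<n_j'$. Then $W$ and $W'$ satisfy the same $\mathrm{FO}[\prec]$ sentences of quantifier rank $q$.*

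*Proof.* Choose a common multiple $R$ of the lengths $|\rho_i|$ that is large compared with all $|\rho_i|$ and $|X_i|$. We will take $N$ much larger than $R$.

For $\rho\in\{\rho_1,\dots,\rho_g\}$, a position is an *anchor of type $\rho$* if its prefix ends with $\rho^{R/|\rho|}$. Position 0 is an anchor of its own type. The *label* of an anchor is the string read from it to the next anchor, or to the end if there is none. Steps 1–3 apply to both $W$ and $W'$.

*Step 1: locating the anchors.* Let *run* $i$ be the maximal factor with period $|\rho_i|$ that contains the power in piece $i$. Run $i$ overlaps the next run in fewer than $|\rho_i|+|\rho_{i+1}|$ characters. Otherwise, the Fine–Wilf theorem and primitivity would give $\rho_i=\rho_{i+1}$ and $X_i\in\rho_i^*$.

An occurrence of $\rho^{R/|\rho|}$ overlaps the power in some piece $i$ in at least $|\rho|+|\rho_i|$ characters. Hence $\rho=\rho_i$, and the occurrence lies in run $i$. It follows that the nonzero anchors form $g$ successive arithmetic progressions, one in each run, where the progression in run $i$ has difference $|\rho_i|$.

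Let $\mathit{out}_0=0$, and let $\mathit{out}_i$ be the last anchor in run $i$. For $i<g$, let $\mathit{in}_i$ be the anchor that follows $\mathit{out}_i$ in the string. We call these anchors the *marks*. The label of $\mathit{out}_i$ is determined by $R$, by $X_i$ and by the adjacent roots, so it is the same in $W$ and $W'$. Every other anchor of type $\rho$ has label $\rho$.

*Step 2: reducing to the anchors.* Represent a position as $(A,w)$, where $A$ is the last anchor at or before it, and $w$ is the string read from $A$. The length of $w$ is bounded independently of the exponents. We claim that the order of $(A,w)$ and $(A',w')$ is the order of $A$ and $A'$ if $w=w'$, and that otherwise it is determined by $w$, $w'$ and the two types.

This is clear if $|w|=|w'|$, so let $|w|<|w'|$. If $A=0$, the first prefix is $w$, and the claim is again clear. Otherwise, the first prefix ends with $\rho^{R/|\rho|}w$, where $\rho$ is the type of $A$. The second prefix does not end with this string, since that would give an anchor $|w|$ characters before its end, and hence after $A'$. The type of $A'$ and the string $w'$ determine either the whole second prefix or more than $R+|w|$ of its last characters. This decides the comparison.

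The same argument applies when $\mathit{in}_i$ and $\mathit{in}_j$ are represented by $\mathit{out}_i$ and $\mathit{out}_j$ together with their labels, because these labels are nonempty and have no anchor in their interior.

Consequently, the prefix structure has a first-order interpretation in boundedly many copies of the *anchor structure*, which consists of the anchors with $\prec$, their types and labels, and the next-anchor function. The interpretation is the same for $W$ and $W'$, and it does not depend on the exponents.

*Step 3: reducing to a linear order.* The anchor structure is first-order definable from the order $\prec$ on the anchors, with the marks as constants. Indeed, the anchors of one type form an interval. Its endpoints are marks, because each progression is monotone. This defines the types and the labels.

Within type $\rho$, appending $\rho$ is an order-preserving bijection from the anchors that are not $\mathit{out}$-marks to those that are not $\mathit{in}$-marks. It therefore sends the $j$-th element of the first set to the $j$-th element of the second. Each set omits at most $g$ anchors of this type, all of them marks. So the bijection shifts ranks by at most $g$, and it can be defined by counting marks. Finally, the anchor that follows $\mathit{out}_i$ is $\mathit{in}_i$.

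*Step 4: comparing the linear orders.* Different types appear in a fixed order, so fix a type $\rho$. The *depth* of an anchor is the length of the longest common suffix of its prefix and ${}^\infty\rho$. The anchors on side $-$ come first, by increasing depth. They are followed by the anchors on side $+$, by decreasing depth.

The $\mathit{in}$-marks have depth less than $R+|\rho|$, and all other anchors have depth at least $R+|\rho|$. So, on each side, the $\mathit{in}$-marks are consecutive and farthest from ${}^\infty\rho$.

The mark $\mathit{out}_i$ lies on the side of piece $i$. Its depth is $n_i|\rho|+O(1)$ in $W$ and $n_i'|\rho|+O(1)$ in $W'$. Hence the $\mathit{out}$-marks have the same order in both strings, and the deepest one on each side is the anchor on that side closest to ${}^\infty\rho$. On each side, at least $N-O(R)$ anchors separate any $\mathit{out}$-mark from any other mark.

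The side of $\mathit{in}_i$ is that of ${}^\infty\rho_iX_i$ with respect to $\rho_{i+1}$, or that of $X_0$ if $i=0$. So it is the same in both strings. By Step 2, the order of the $\mathit{out}$-marks determines the order of the $\mathit{in}$-marks.

Thus all marks appear in the same order in $W$ and $W'$, and corresponding gaps between marks are both empty or both of size at least $N-O(R)$. Two finite linear orders whose constants appear in the same order satisfy the same sentences of rank $q'$, provided that corresponding gaps are equal or both of size at least $2^{q'}$ (see [22, Chapter 3]). Steps 2 and 3 translate sentences of rank $q$ into sentences of some rank $q'$ that does not depend on $N$. Taking $N$ large completes the proof. ∎

**Statement of Lemma 16.** *Every regular language definable in $\mathrm{FO}[\prec]$ satisfies (F).*

*Proof.* Every $\gamma\ne\epsilon$ can be written as $(w_1w_2)^j$, where $\rho=w_2w_1$ is a root. Then
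$$\gamma^N=w_1\rho^{jN-1}w_2\qquad\text{and}\qquad\operatorname{sd}_\gamma(\mu)=\operatorname{sd}_\rho(\mu w_1).$$
We can therefore replace powers of arbitrary strings by powers of roots, absorbing $w_1$ and $w_2$ into the neighboring strings.

Fix $\mu$, $\gamma$ and $\nu$. By Lemma 22 with $g=1$, membership of $\mu\gamma^N\nu$ in $\mathcal L$ is the same for all large $N$. Taking $N$ to be a multiple of $m!$, we obtain $\mu e\nu\in\mathcal L\Leftrightarrow\mu e\gamma\nu\in\mathcal L$. Hence $M$ is aperiodic.

Now assume the hypothesis on arrows in (F), fix $\nu$, and consider
$$\mu\,\gamma^{n_1}X\,\delta^{n_2}Y\,\gamma^{n_3}Z\,\delta^{n_4}\nu .$$
Exchanging pieces 1 and 3 is admissible: in both arrangements, the powers of $\gamma$ are entered on side $d$ and the powers of $\delta$ on side $d'$.

After passing to roots, delete the degenerate pieces from both strings. This preserves admissibility, because a degenerate piece is a power of the root that follows it. By aperiodicity, it also preserves the images under $\eta$ when the exponents are large, and these images do not depend on the exponents. Choose the exponents as in Lemma 22, with $q$ the rank of a sentence defining $\mathcal L$. We conclude that
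$$\mu eXfYeZf\nu\in\mathcal L\iff\mu eZfYeXf\nu\in\mathcal L .\qquad∎$$

### A.2 Pumping Without Changing Sides

Pumping a string may change its side with respect to another period. The next lemma shows that this can be avoided.

**Lemma 23.** *Every string $w$ of length $h=m^2+3m$ has a factorization $w=rt$, where $r$ ends with a string $\gamma$ such that:*

1. *$1\le|\gamma|\le m$ and $\eta(r\gamma^{m!})=\eta(r)$;*
2. *$\operatorname{sd}_\delta(\beta\gamma^Ntx)=\operatorname{sd}_\delta(\beta tx)$ for all $\beta,x\in\Sigma^*$, all $N\geq 0$, and all $\delta$ with $1\le|\delta|\le m$.*

*Proof.* Write $w=w_1w_2$ with $|w_1|=m$.

Suppose that $w_2$ has no period at most $m$. Use the factorization (3), so that $t$ ends with $w_2$. Then $tx$ is not a suffix of ${}^\infty\delta$, so all strings ending with $tx$ have the same side.

Otherwise, $w_2$ is a prefix of a power of some $\gamma$ with $1\le|\gamma|\le m$. Write $w_2=\gamma^mt$, so that $|t|\ge2m$, and let $r=w_1\gamma^m$. Item 1 holds because $\eta(\gamma^{m+m!})=\eta(\gamma^m)$. If $tx$ is not a suffix of ${}^\infty\delta$, item 2 holds as before. If it is, then $t$ has periods $|\gamma|$ and $|\delta|$. By the Fine–Wilf theorem, $\gamma$ and the prefix of $t$ of length $|\delta|$ are powers of one string. Hence ${}^\infty\delta={}^\infty\gamma\,tx$, and both sides in item 2 equal $\operatorname{sd}_\gamma(\beta)$. ∎

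**Statement of Lemma 18.** *Suppose that $\mathcal L$ satisfies (F), and let $h=m^2+3m$. If $x,z$ are walks from $C$ to $D$ in $\mathcal B_{2h}$, and $y$ is a walk from $D$ to $C$, then $xyz\sim_{2h}zyx$.*

*Proof.* Taking $\delta=\gamma$ and $X=\epsilon$ in (F) gives the second equation of (B). By Lemma 17, loops at a common class of $\mathcal B_h$ commute modulo $\sim_h$. We also use the following consequence of Definition 5: deleting the same number of final characters, at most $h$, from two $\approx_{2h}$-equivalent strings gives $\approx_h$-equivalent strings.

If $xy=\epsilon$, there is nothing to prove. Otherwise $C$ and $D$ lie on a cycle, so their strings have length at least $2h$. Fix $\alpha\in C$. By symmetry, assume $|x|\le|z|$. We distinguish three cases.

*Case 1: $|x|\le h$.* Since $\alpha x\approx_{2h}\alpha z$, we have $z=z_1x$ with $\alpha z_1\approx_h\alpha$. Thus $xy$ and $z_1$ are loops at the class of $\alpha$ in $\mathcal B_h$, and
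$$\alpha xyz=\alpha(xy)z_1x\equiv_{\mathcal L}\alpha z_1(xy)x=\alpha zyx.$$

*Case 2: $|y|\le h$.* Since $\alpha\approx_{2h}\alpha xy$, we have $\alpha=\beta y$ with $\beta\approx_h\alpha x\approx_h\alpha z$. Thus $yx$ and $yz$ are loops at the class of $\beta$ in $\mathcal B_h$, and
$$\alpha xyz=\beta(yx)(yz)\equiv_{\mathcal L}\beta(yz)(yx)=\alpha zyx.$$

*Case 3: $x$, $y$ and $z$ are all longer than $h$.* Apply Lemma 23 to the last $h$ characters of the strings in $C$, obtaining $r,t,\gamma$. Apply it to those in $D$, obtaining $r',t',\delta$. Write
$$\alpha=\mu t,\qquad x=x_1r't',\qquad y=y_1rt,\qquad z=z_1r't',$$
and put $X=tx_1r'$, $Y=t'y_1r$ and $Z=tz_1r'$. Then $\alpha xyz=\mu XYZt'$ and $\alpha zyx=\mu ZYXt'$.

Let $d=\operatorname{sd}_\gamma(\mu)$ and $d'=\operatorname{sd}_\delta(\mu X)$. Since $\alpha xy\in C$ and $\alpha x,\alpha z\in D$, Lemma 6(3) gives $\operatorname{sd}_\gamma(\mu XY)=d$ and $\operatorname{sd}_\delta(\mu Z)=d'$. By item 2 of Lemma 23, these sides are unchanged if we insert a power of $\gamma$ before $X$ or $Z$, or a power of $\delta$ before $Y$. Therefore
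$$(\gamma,d)\xrightarrow{X}(\delta,d')\xrightarrow{Y}(\gamma,d)\xrightarrow{Z}(\delta,d').$$
By item 1 of Lemma 23, inserting $e$ after $r$ or $f$ after $r'$ does not change the image under $\eta$. Using (F), we conclude that
$$\alpha xyz\equiv_{\mathcal L}\mu eXfYeZf\,t'\equiv_{\mathcal L}\mu eZfYeXf\,t'\equiv_{\mathcal L}\alpha zyx.\qquad∎$$
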